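\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Novikov--Bott inequalities from one critical level]
{The Novikov--Bott inequalities\\ from a single critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Novikov--Bott inequalities of Braverman and
Farber, for an arbitrary real cohomology class and an arbitrary flat bundle.

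The closed 1-form is replaced by a map to the circle with all its critical
points on one level. The two sides of the inequalities then become the
Poincar\'e polynomials of two differentials on the same finite dimensional
space, and we compare them by expanding a determinant. Neither spectral
theory nor the Morse--Bott inequalities are used.
\end{abstract}

\maketitle

\subsection{The twisted Novikov numbers}\label{SS:novnum}
Throughout, $M$ is a closed smooth manifold, $\F$ is a complex vector bundle
over $M$ with a flat connection $\nabla$, and $\omega$ is a closed real
1-form with class $\xi\in H^1(M,\RR)$. For $t\in\RR$, write $\F_t$ for the
bundle $\F$ with the flat connection $\nabla+t\omega$. Parallel transport in
$\F_t$ along a path $\gamma$ is that of $\F$ multiplied by
$\exp(-t\int_\gamma\omega)$.

The function $t\mapsto\dim H^i(M;\F_t)$ is constant outside a finite set, as
we shall see in Section~\ref{SS:two}. This constant is the \emph{Novikov
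number} $\beta_i(\xi,\F)$, and we put
\[
  \calN_{\xi,\F}(\lambda)=\sum_i\lambda^i\beta_i(\xi,\F).
\]

\subsection{Hypotheses on the zeros}\label{SS:assum}
Suppose that the zero set $C$ of $\omega$ is a submanifold, whose components
may have different dimensions. On a tubular neighborhood of $C$ we then have
$\omega=df$ with $f|_C=0$. We impose Bott's condition: the Hessian of $f$ is
non-degenerate in the directions normal to $C$. It splits the normal bundle
into a positive and a negative part, $\nu=\nu^+\oplus\nu^-$. For a component
$Z$ of $C$, let $\ind(Z)$ be the rank of $\nu^-|_Z$ and let $o(Z)$ be the flat
orientation line bundle of $\nu^-|_Z$. Summing over the components, put
\[
  \calM_{\omega,\F}(\lambda)=
  \sum_Z\sum_i\lambda^{\ind(Z)+i}\dim H^i\big(Z;\F|_Z\otimes o(Z)\big).
\]

\subsection{The main result}\label{SS:main}
The following theorem is due to M.~Braverman and M.~Farber \cite{BF1,BF2}.

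\begin{Thm}\label{T:main}
Under the hypotheses of Section~\ref{SS:assum},
\[
  \calM_{\omega,\F}(\lambda)-\calN_{\xi,\F}(\lambda)
  =(1+\lambda)\,\calQ(\lambda),
\]
where the coefficients of the polynomial $\calQ$ are non-negative integers.
\end{Thm}

Our contribution is the proof. We construct a finite dimensional graded space
with differentials $\delta'$ and $\delta_t$. The Poincar\'e polynomial of
$\delta'$ is exactly $\calM_{\omega,\F}$, and that of $\delta_t$ is
$\calN_{\xi,\F}$ for generic $t$. The theorem thus reduces to the inequality
$\rk\delta_t\ge\rk\delta'$ in each degree.

For isolated zeros and trivial $\F$ the theorem gives the inequalities of
S.~P.~Novikov \cite{No}, and for $\xi=0$ it gives those of R.~Bott \cite{Bo}.
Neither special case is assumed below.

\subsection{Earlier proofs and the present method}\label{SS:method}
The original proof \cite{BF2} counts the small eigenvalues of a deformed
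Laplacian. The closest work to ours is Farber's topological proof
\cite[\S\S2--4, 6]{F1}, written for integral classes. He cuts $M$ along a
regular level of a map to the circle. He then builds a \emph{deformation
complex} over a polynomial ring, which joins the twisted homology of $M$ to
the relative homology of the resulting cobordism, and compares its
specializations by means of minors. Finally he quotes the twisted Bott
inequalities for the cobordism, a statement which contains the case $\xi=0$ of
Theorem~\ref{T:main}. Classes of higher rank are treated with the help of
spaces with corners in \cite{F2}, for isolated zeros, and by Fan and Jost
\cite{FJ}, in terms of the Conley index. See also the monograph \cite{F3}.

From \cite{F1} we take the cut and the use of minors; our $\delta'$ plays the
part of the singular limit of Farber's complex. We depart from his argument in
two ways.

First, we approximate by rational numbers the periods of $\omega$ \emph{and
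its integrals between the components of $C$}. Approximating periods is a
standard device, going back to Tischler \cite{Ti}. Approximating the other
integrals as well has the effect that, once denominators are cleared, all of
$C$ lies over one point of the circle. The relative cohomology of the
cobordism is then given exactly by the Thom isomorphism, so Bott's
inequalities, and the induction over critical levels behind them, drop out.
We do not know of an earlier proof which uses this observation.

Secondly, we compare a minor of $\delta'$ directly with the same minor of
$\delta_t$. This works for every $\xi$ at once, with a single cut, and needs
no complex over a polynomial ring or a group ring.

\subsection{An example}\label{SS:example}
The passage to the circle is useful even for exact forms. Let $M=S^1$,
$\F=\CC$ and $\omega=dg$, where $g$ is a Morse function with two critical
points and critical values $0$ and $1$. For a positive integer $N$, the map
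$Ng \bmod\ZZ$ has the single critical value $0$. Cut $M$ along the preimage of
$\frac12$, and take the cohomology of each of the $2N$ arcs relative to the
ends through which $-\operatorname{grad}g$ leaves it. The monotone arcs
contribute nothing, the arc containing the minimum contributes $1$, and the
arc containing the maximum contributes $\lambda$. The total is
$\calM_{\omega,\F}(\lambda)$.

\subsection{Standard facts}\label{SS:facts}
We use the basic properties of cohomology with local coefficients: homotopy
invariance, the exact sequences, excision, and the agreement of the de Rham,
singular and simplicial theories. Beyond these we need three classical facts.

\smallskip
(A) \emph{The Morse lemma with parameters} \cite[\S2.6]{Ni}. One can choose
Euclidean metrics on $\nu^\pm$ and identify a neighborhood $U$ of $C$ with a
neighborhood of the zero section of $\nu^+\oplus\nu^-$ so that
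$f(y)=|y^+|^2-|y^-|^2$.

\smallskip
(B) \emph{Triangulation} \cite[\S10]{Mu}. Given a closed two-sided
hypersurface in $M$, there is a smooth triangulation of $M$ in which it is a
subcomplex.

\smallskip
(C) \emph{The Thom isomorphism.} Let $D$ be an open disc bundle of rank $k$
over $Z$, with orientation bundle $o$, and let $\F$ be a flat bundle over $D$.
Then $H^i(D,D\setminus Z;\F)\cong H^{i-k}(Z;\F|_Z\otimes o)$.

\subsection{A map to the circle with one critical level}\label{SS:wrap}
We work in the coordinates $y=(y^+,y^-)$ provided by (A).

\begin{Lem}\label{L:wrap}
There is a smooth map $\theta:M\to\RR/\ZZ$ with the following properties.
\begin{enumerate}
\item[(a)] The set of critical points of $\theta$ is $C$.
\item[(b)] After the metric on $\nu$ is multiplied by a constant, $U$ contains
the set $\{|y^+|\le1,\ |y^-|\le1\}$, and on this set
$\theta=|y^+|^2-|y^-|^2 \bmod\ZZ$.
\item[(c)] If $z$ is an integral 1-cycle and $\int_z\omega=0$, then
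$\int_z d\theta=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Cover $M$ by an open neighborhood $U_0$ of $C$ with $\overline U_0\subset U$
and by small open balls $U_1,\dots,U_m$ whose closures miss $C$. Let
$\{\rho_k\}$ be a subordinate partition of unity. Put $f_0=f$, and for $j\ge1$
let $f_j$ be a primitive of $\omega$ near $\overline U_j$.

The difference $c_{jk}=f_j-f_k$ is locally constant on the compact set
$\overline U_j\cap\overline U_k$, so it takes finitely many values. All these
values span a finite dimensional $\QQ$-vector space $\Gamma\subset\RR$. Let
$\varepsilon>0$. Sending the elements of a basis of $\Gamma$ to sufficiently
close rational numbers, we get a $\QQ$-linear map $\varphi:\Gamma\to\QQ$ with
$|\varphi(c_{jk})-c_{jk}|<\varepsilon$ for all $j,k$. Define
\[
  g_j=f_j+\sum_k\rho_k\cdot\big(\varphi(c_{jk})-c_{jk}\big)
  \qquad\text{on }U_j,
\]
the $k$-th term being zero outside $U_k$. Since $c_{jk}-c_{lk}=c_{jl}$ and
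$\varphi$ is additive,
\begin{equation}\label{E:g}
  g_j-g_l=\varphi(c_{jl})\qquad\text{on }U_j\cap U_l.
\end{equation}
Let $N>0$ be a common denominator of the values of all the $\varphi(c_{jl})$.
Then the maps $Ng_j \bmod\ZZ$ agree on overlaps and define $\theta$.

On the neighborhood $U'=M\setminus\bigcup_{j\ge1}\overline U_j$ of $C$ we have
$g_0=f$. On the compact set $M\setminus U'$ the form $\omega$ has no zeros,
and $|dg_j-\omega|\le\varepsilon\sum_k|d\rho_k|$ in any fixed Riemannian
metric. So (a) holds when $\varepsilon$ is small. Multiply the metric on $\nu$
by $N$, so that $Nf=|y^+|^2-|y^-|^2$. We may take $N$ so large that the set in
(b) lies in $U'$, and then (b) holds.

Finally, divide a loop $z$ into arcs, each lying in some $U_j$. Then
$\int_z\omega$ is the sum of the jumps $c_{jl}$ at the division points. By
\eqref{E:g}, $\int_z d\theta$ is the sum of the corresponding numbers
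$N\varphi(c_{jl})$. Hence $\int_z d\theta=N\varphi(\int_z\omega)$ for loops,
and so for all integral cycles. This gives (c).
\end{proof}

\subsection{The cut manifold}\label{SS:cut}
Consider the covering
\[
  \widetilde M=\{(x,s)\in M\times\RR:\ \theta(x)=s \bmod\ZZ\}
\]
of $M$, which need not be connected, and the proper function $h(x,s)=s$ on it.
By Lemma~\ref{L:wrap}, all critical values of $h$ are integers. Therefore
\[
  W=h^{-1}\big[-\tfrac12,\tfrac12\big]
\]
is a compact manifold with boundary $V_-\cup V_+$, where
$V_\pm=h^{-1}(\pm\frac12)$. It is $M$ cut open along $V=\theta^{-1}(\frac12)$.
The critical set of $h$ in $W$ is a copy of $C$ lying on the level $h=0$. We
denote this copy by $C$, and the pull-back of $\F$ by $\F$.

\begin{Lem}\label{L:thom}
$\ \sum_i\lambda^i\dim H^i(W,V_-;\F)=\calM_{\omega,\F}(\lambda)$.
\end{Lem}

\begin{proof}
We follow the usual treatment of an elementary cobordism (compare
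\cite[\S3]{Mi}). By Lemma~\ref{L:wrap}(b), the map
$y\mapsto(y,|y^+|^2-|y^-|^2)$ identifies
\[
  B=\big\{y:\ |y^-|^2<\tfrac12,\ \ |y^+|^2-|y^-|^2\le\tfrac12\big\}
\]
with an open subset of $W$. It contains the compact set
$S=\{y\in B: y^-=0\}$, which is disjoint from $V_-$. We claim that $V_-$ is a
deformation retract of $W\setminus S$.

The derivative of $h$ along the fiberwise field $(-y^+,y^-)$ on $B$ is
$-2|y|^2$. Patching this field with $-\operatorname{grad}h$, we get a vector
field $X$ on $W$ such that $Xh<0$ outside $C$ and $X=(-y^+,y^-)$ on the part
$|y^-|\le\frac12$ of $B$. On that part the trajectories are
$u\mapsto(e^{-u}y^+,e^uy^-)$. In particular, $S$ is a union of whole
trajectories in $W$, and hence so is $W\setminus S$.

Consider a trajectory which never reaches $V_-$. It exists for all positive
times, since $X$ points inward along $V_+$. The function $h$ is bounded, and
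$Xh$ is bounded away from zero outside any neighborhood of $C$. So the
trajectory comes arbitrarily close to $C$ at arbitrarily late times. As $h$
does not increase along it and $h|_C=0$, we have $h\ge0$ on the whole
trajectory. Take a point $y\in B$ on it with $|y|<\frac12$. If $y^-\ne0$, the
trajectory goes on to a point with $|y^+|<|y^-|=\frac12$, where $h<0$. Hence
$y^-=0$, and the trajectory lies in $S$.

Thus every point of $W\setminus S$ flows to $V_-$ inside $W\setminus S$. The
arrival time is continuous because $X$ is transverse to $V_-$, and the claim
follows. Consequently, with coefficients in $\F$,
\[
  H^i(W,V_-)\cong H^i(W,W\setminus S)\cong H^i(B,B\setminus S)
  \cong H^i(D,D\setminus C),
\]
where $D=\{y\in B:y^+=0\}$ is an open disc bundle of $\nu^-$. The second
isomorphism is excision, and the third comes from shrinking $y^+$ to $0$. Now
apply (C) over each component of $C$.
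\end{proof}

\subsection{Two differentials on one space}\label{SS:two}
By (B), we may triangulate $M$ with $V$ as a subcomplex. Orient the simplices.
Let $b_\sigma$ be the barycenter of a simplex $\sigma$, let $\F_\sigma$ be the
fiber of $\F$ at $b_\sigma$, and put
\[
  A^i=\bigoplus_{\dim\sigma=i}\F_\sigma.
\]
If $\sigma$ is a face of codimension one of $\tau$, let $\gamma_{\tau\sigma}$
be the segment in $\tau$ from $b_\sigma$ to $b_\tau$. Let
$P_{\tau\sigma}:\F_\sigma\to\F_\tau$ be the $\nabla$-parallel transport along
it, multiplied by the incidence number $\pm1$. The simplicial cochain complex
of $M$ with coefficients in $\F_t$ is $(A,\delta_t)$, where the non-zero
blocks of $\delta_t^i:A^i\to A^{i+1}$ are
\[
  \exp\Big(-t\int_{\gamma_{\tau\sigma}}\omega\Big)\,P_{\tau\sigma}.
\]

Fix bases in the spaces $\F_\sigma$. Every minor of $\delta_t^i$ is a finite
sum $\sum_a w_ae^{-at}$ with distinct real exponents $a$ and complex
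coefficients $w_a$. \emph{If some $w_a\ne0$, such a sum has only finitely many
real zeros}, because it is analytic and one term dominates as $t\to+\infty$
and one as $t\to-\infty$. It follows that $\rk\delta_t^i$ and
$\dim H^i(M;\F_t)$ are constant outside a finite set.

Now lift the triangulation to $\widetilde M$, so that $W$ and $V_-$ become
subcomplexes. Each $\sigma$ has exactly one lift $\tilde\sigma$ at whose
barycenter $h$ takes a value $h_\sigma\in(-\frac12,\frac12]$. These lifts are
precisely the simplices of $W$ not contained in $V_-$. The face of
$\tilde\tau$ over $\sigma$ is either $\tilde\sigma$ itself, or a simplex of
$V_-$ lying one unit below $\tilde\sigma$. Put $n_{\tau\sigma}=0$ in the first
case and $n_{\tau\sigma}=1$ in the second. Lifting $\gamma_{\tau\sigma}$ to
$\tilde\tau$, we find
\begin{equation}\label{E:n}
  \int_{\gamma_{\tau\sigma}}d\theta=h_\tau-h_\sigma+n_{\tau\sigma}.
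\end{equation}
Relative cochains vanish on $V_-$. Hence the simplicial cochain complex of
$(W,V_-)$ with coefficients in $\F$ is $(A,\delta')$, where $\delta'$ has the
block $P_{\tau\sigma}$ when $n_{\tau\sigma}=0$, and all its other blocks are
zero.

\begin{Lem}\label{L:rank}
For each $i$ and all but finitely many real $t$, we have
$\rk\delta_t^i\ge\rk\delta^{\prime\,i}$.
\end{Lem}

\begin{proof}
Let $\Delta'$ be a non-zero minor of $\delta^{\prime\,i}$, and let $\Delta(t)$
be the minor of $\delta_t^i$ with the same rows and columns. It is enough to
show that $\Delta(t)=\sum_a w_ae^{-at}$ has a non-zero coefficient.

Expand both determinants over the bijections $\pi$ from the chosen columns to
the chosen rows. We need only those $\pi$ in which every matched column and
row belong to incident simplices $\sigma\subset\tau$. For such a $\pi$, let
$\gamma_\pi$ and $n_\pi$ be the sums of the $\gamma_{\tau\sigma}$ and of the
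$n_{\tau\sigma}$ over the matched pairs. Let $p_\pi$ be the product of the
corresponding entries of the $P_{\tau\sigma}$, times the sign of $\pi$. As all
$n_{\tau\sigma}\ge0$, we have
\[
  \Delta(t)=\sum_\pi p_\pi\exp\Big(-t\int_{\gamma_\pi}\omega\Big),
  \qquad
  \Delta'=\sum_{\pi:\ n_\pi=0}p_\pi .
\]

The boundary of the chain $\gamma_\pi$ is the sum of the points $b_\tau$ over
the chosen rows minus the sum of the points $b_\sigma$ over the chosen
columns. It does not depend on $\pi$. Hence $\gamma_\pi-\gamma_{\pi'}$ is an
integral cycle, and by \eqref{E:n} the integral of $d\theta$ over it is
$n_\pi-n_{\pi'}$. Lemma~\ref{L:wrap}(c) now gives
\[
  \int_{\gamma_\pi}\omega=\int_{\gamma_{\pi'}}\omega
  \quad\Longrightarrow\quad n_\pi=n_{\pi'} .
\]
So the terms $p_\pi$ which make up a given coefficient $w_a$ either all occur
in $\Delta'$ or are all absent from it. In other words, $\Delta'$ is the sum
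of some of the $w_a$. Since $\Delta'\ne0$, one of them is non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
For any differential $\delta$ on $A$ we have
$\dim H^i(A,\delta)=\dim A^i-\rk\delta^i-\rk\delta^{i-1}$, that is,
\[
  \sum_i\lambda^i\dim H^i(A,\delta)
  =\sum_i\lambda^i\dim A^i-(1+\lambda)\sum_i\lambda^i\rk\delta^i .
\]
Choose $t$ outside the finitely many exceptional values of
Section~\ref{SS:two} and Lemma~\ref{L:rank}. For $\delta=\delta_t$ the left
side is $\calN_{\xi,\F}(\lambda)$. For $\delta=\delta'$ it is
$\calM_{\omega,\F}(\lambda)$, by Lemma~\ref{L:thom}. Subtracting, we obtain
the required identity with
\[
  \calQ(\lambda)=\sum_i\big(\rk\delta_t^i-\rk\delta^{\prime\,i}\big)\lambda^i .
\]
By Lemma~\ref{L:rank}, these coefficients are non-negative integers. \qed

\begin{Rem}
Behind Lemma~\ref{L:rank} lies the known fact that the line $\RR\xi$ is
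generic among the classes which vanish on the kernel of
$\xi:H_1(M,\ZZ)\to\RR$. Braverman and Farber use it in \cite[\S1]{BF2} to show
that $\dim H^i(M;\F_t)$ jumps only finitely often. A second analytic proof of
Theorem~\ref{T:main} was given by Braverman and Silantyev \cite{BS}. It also
covers manifolds with boundary and zeros which are non-degenerate only in the
sense of Kirwan, and we have not considered these extensions here.
\end{Rem}

\end{document}
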